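\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmP}{Theorem $\mathbf{1'}$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The supercritical H\'enon equation on perturbed balls:\\
a proof by Sturm comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cowan proved that the H\'enon equation $-\Delta u=|x|^\alpha u^p$, with
$\alpha>0$ and zero Dirichlet data, has a positive solution on small
perturbations of the unit ball in $\R^N$ whenever
$\frac{N+2}{N-2}\le p<\frac{N+2+2\alpha}{N-2}$ and $p$ lies outside an
exceptional sequence. We give a short proof in which an elementary comparison
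of two exponents replaces the spectral theory and the analyticity in $p$. The
proof also shows that there are at most $\lceil\alpha/2\rceil$ exceptional
exponents.

A second comparison, this time in $\alpha$, recovers Cowan's theorem on fast
decay solutions of $-\Delta u=u^p$ outside a perturbed ball.
\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification.}
{\footnotesize 35J61, 35B33, 34C10.}

\section{Introduction}

This note concerns positive classical solutions of
\begin{equation}\label{henon}
\left\{\begin{array}{rcll}
-\Delta u&=&|x|^\alpha u^p&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is smooth and bounded, $N\ge3$, $\alpha>0$ and $p>1$.
Below the Sobolev exponent $\frac{N+2}{N-2}$, minimization produces a solution
on every such domain. Above
\[
p_\alpha(N):=\frac{N+2+2\alpha}{N-2},
\]
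the Pohozaev identity excludes solutions on domains that are star shaped about
the origin. On the unit ball $B$, centered at the origin, the gap between these
exponents is closed by a classical result.

\begin{thmA}[Ni \cite{Ni}]
If $\alpha>0$ and $1<p<p_\alpha(N)$, then \eqref{henon} with $\Omega=B$ has a
positive radial solution $v\in C^2(\overline B)$.
\end{thmA}

Much less is known on other domains. Gladiali and Grossi found solutions for $p$
close to $p_\alpha(N)$ when $0\in\Omega$ and $\alpha\le1$ \cite{GG1}. Recently
they treated all $p<p_\alpha(N)$ on domains that are
$O(N-1)\times O(1)$ invariant and satisfy an angular monotonicity condition
\cite{GG2}. For domains close to $B$, with no symmetry, Cowan
\cite[Theorem 1]{Cowan} obtained solutions for all
$p\in[\frac{N+2}{N-2},p_\alpha(N))$ outside a sequence
$p_k\nearrow p_\alpha(N)$. Our purpose is to give a simpler proof of this
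theorem.

Call $\Omega$ an \emph{$\E$-perturbation of $B$} if $\Omega=\Phi(B)$ for a smooth
map $\Phi:\overline B\to\R^N$ with $\|\Phi-\id\|_{C^2}<\E$. For small $\E$ such a
map is a diffeomorphism onto its image, and $0\in\Omega$.

\begin{thm}\label{main}
Let $\alpha>0$. There is a set $\mathcal A$ with at most $\lceil\alpha/2\rceil$
elements such that, for each $p\in(1,p_\alpha(N))\setminus\mathcal A$ and some
$\E=\E(N,\alpha,p)>0$, problem \eqref{henon} has a positive classical solution on
every $\E$-perturbation of $B$.
\end{thm}

This contains Cowan's statement. His domains are $(\id+t\psi)(B)$ with $\psi$
smooth and $t$ small, and for $\{p_k\}$ one may take any sequence in
$[\frac{N+2}{N-2},p_\alpha(N))$ that increases to $p_\alpha(N)$ and includes the
points of $\mathcal A$ in that interval.

The Kelvin transform links \eqref{henon} to the exterior problem
\begin{equation}\label{ext}
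-\Delta u=u^p\ \mbox{ in }\Omega^*,\qquad u=0\ \mbox{ on }\partial\Omega^*,
\end{equation}
where $\Omega^*:=\{x\neq0:\ x/|x|^2\in\Omega\}$. A solution has \emph{fast decay}
if it is $O(|x|^{2-N})$ at infinity. Such solutions exist on general exterior
domains for $p$ slightly above $\frac{N+2}{N-2}$ \cite{DDMW}, and for all
$p>\frac{N+2}{N-2}$ under symmetry and monotonicity assumptions \cite{GG2}. We
also reprove the second theorem of \cite{Cowan}.

\begin{thm}\label{main2}
There is a sequence $\frac{N+2}{N-2}<p_1<p_2<\cdots$ tending to infinity such
that, for every other $p>\frac{N+2}{N-2}$ and some $\E=\E(N,p)>0$, problem
\eqref{ext} has a smooth positive fast decay solution whenever $\Omega$ is an
$\E$-perturbation of $B$.
\end{thm}

The difficulty in both theorems is to control the exponents at which the radial
solution $v_p$ is degenerate. In \cite{Cowan} degeneracy is expressed through a
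singular eigenvalue $\nu(p)$, using a Morse index bound and a non degeneracy
theorem extended to fractional dimensions. A blow-up argument shows that $\nu$ is
not constant, and a priori bounds show that it is locally bounded. Finally $\nu$
is real analytic, by an argument of del Pino and Wei \cite{dPW} that builds on
work of Dancer.

We use none of these ingredients. Suppose $p<q$ and the linearization at $v_q$
annihilates $a(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $k$. We
show that
\[
|a|\,v_p'/v_q'
\]
is a positive strict supersolution of the degree $k$ equation at $v_p$. So each
degree is responsible for at most one exponent, and only the degrees
$1\le k<1+\alpha/2$ occur. Apart from Theorem A, we use only calculus, the
implicit function theorem and linear elliptic theory.

\begin{remark}
The general scheme (pull back to $B$, separate variables, apply the Kelvin
transform) is that of \cite{Cowan}, which takes the pull-back from \cite{DD}.
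The variables $X,Q$ below are weighted versions of Milne's homology variables
\cite{Chandra}. The monotonicity of $X$ is deduced from the Pohozaev identity as
in \cite[Proposition 2.3]{LX}. The restrictions on $k$ and the positivity in
Proposition \ref{modes} are known (see \cite{Cowan}, \cite{AG} and
\cite[Proposition 3.1]{Amadori}); we include a direct proof. For large $\alpha$,
the dependence of the singular eigenvalues on $\alpha$ was determined in
\cite{KW}. The comparisons in Lemma \ref{order} and Propositions \ref{inp} and
\ref{inalpha} appear to be new.
\end{remark}

Section 2 reduces Theorem \ref{main} to non degeneracy, which is established in
Section 3. The appendix is needed only for Theorem \ref{main2}.

\section{The perturbation argument}

For each pair $(p,\alpha)$ as in Theorem A we fix a radial solution $v$. It is
\emph{non degenerate} if $\phi=0$ is the only solution in $C^2(\overline B)$ of
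\begin{equation}\label{lin}
-\Delta\phi=p|x|^\alpha v^{p-1}\phi\ \mbox{ in }B,\qquad
\phi=0\ \mbox{ on }\partial B.
\end{equation}

\begin{thmP}
If $v$ is non degenerate, then for some $\E>0$ problem \eqref{henon} has a
positive classical solution on every $\E$-perturbation of $B$.
\end{thmP}

The implicit function theorem is mentioned in \cite{Cowan} as an option for
$\alpha\ge1$, and a contraction argument in H\"older spaces is used in general.
But that theorem needs only continuity in the parameter, so it covers all
$\alpha>0$.

\begin{proof}
Fix $s>N$ and let $Z=W^{2,s}(B)\cap W^{1,s}_0(B)$, which embeds compactly in
$C^1(\overline B)$. For $\Phi$ near $\id$ in $C^2(\overline B;\R^N)$, define
$\Delta_\Phi$ by $\Delta_\Phi(u\circ\Phi)=(\Delta u)\circ\Phi$. Its coefficients
are polynomials in the entries of $(D\Phi)^{-1}$ and $D^2\Phi$, so they depend
continuously on $\Phi$ in the uniform norm. Hence
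\[
G(\Phi,f):=\Delta_\Phi f+|\Phi|^\alpha|f|^p\in L^s(B),\qquad f\in Z,
\]
and its derivative $D_fG$ are continuous in $(\Phi,f)$. Also $G(\id,v)=0$.

The operator $D_fG(\id,v)=\Delta+p|x|^\alpha v^{p-1}$ is a compact perturbation of
the isomorphism $\Delta:Z\to L^s(B)$. Its kernel lies in $C^2(\overline B)$ by
Schauder theory \cite[Theorems 6.14 and 9.15]{GT}, and is therefore trivial. So
the operator is invertible. By the implicit function theorem with a continuous
parameter \cite[Theorem 15.1]{Deimling}, for each $\Phi$ near $\id$ there is
$f\in Z$ near $v$, in particular $f\ne0$, with $G(\Phi,f)=0$.

If $\Phi$ is smooth, then $u=f\circ\Phi^{-1}$ solves
$-\Delta u=|x|^\alpha|u|^p$ in $\Omega=\Phi(B)$ and vanishes on $\partial\Omega$.
The right side is H\"older continuous, so $u\in C^2(\overline\Omega)$, and $u>0$
by the strong maximum principle.
\end{proof}

\section{Non degeneracy of the radial solution}

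Put
\[
m=N-2,\qquad n=N+\alpha,\qquad \gamma=1+\frac\alpha2=\frac{n-m}2,
\]
and write $\dot f=rf'(r)$. The radial equation is
$\ddot v+m\dot v+r^{2+\alpha}v^p=0$, whence
\[
M:=-r^m\dot v=\int_0^r t^{n-1}v(t)^p\,dt>0\qquad(0<r\le1).
\]
On $(0,1)$ define the positive functions
\[
X=-\frac{\dot v}{v}=\frac{M}{r^mv},\qquad Q=\frac{\dot M}{M}=\frac{r^nv^p}{M}.
\]
Logarithmic differentiation gives
\begin{equation}\label{LV}
\dot X=X(X+Q-m),\qquad \dot Q=Q(n-Q-pX).
\end{equation}
Moreover $(X,Q)\to(0,n)$ as $r\to0$, and $(X,Q)\to(\infty,0)$ as $r\to1$.

\begin{lem}\label{mono}
On $(0,1)$ we have $\dot X>0$ and $\dot Q<0$.
\end{lem}

\begin{proof}
The Pohozaev function
\[
H=r^m\Big(\dot v^2+mv\dot v+\tfrac{2}{p+1}r^{2+\alpha}v^{p+1}\Big)
=r^mv^2X\Big(X+\tfrac2{p+1}Q-m\Big)
\]
vanishes at $0$, and $\dot H=(\frac{2n}{p+1}-m)r^nv^{p+1}>0$ because
$p<p_\alpha(N)$. Thus $H>0$, so $X+Q-m>0$ and $\dot X>0$. Next let $E=pX+Q-n$, so
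that $\dot Q=-QE$. The product $ME$ vanishes at $0$, and
$(ME)\dot{\ }=pM\dot X>0$. Hence $E>0$.
\end{proof}

Consequently $Q=F(X)$, where $F$ is a decreasing function on $(0,\infty)$ with
$F(0+)=n$ and $x+F(x)-m>0$. By \eqref{LV},
\begin{equation}\label{orbit}
x(\log F)'=\frac{2+\alpha-(p-1)x}{x+F-m}-1,\qquad
\log\frac1r=\int_{X(r)}^\infty\frac{dx}{x\,(x+F(x)-m)}.
\end{equation}
When two exponents are compared at the same $\alpha$, a subscript indicates the
exponent.

\begin{lem}\label{order}
If $1<p<q<p_\alpha(N)$, then $Q_q<Q_p$ on $(0,1)$.
\end{lem}

\begin{proof}
Let $d=\log(F_q/F_p)$, so that $d(0+)=0$. The first formula in \eqref{orbit} shows
that $d'(x)<0$ if $d(x)=0$, and also if $d(x)>0$ and $(p-1)x<2+\alpha$. Suppose
$d(x_0)\ge0$ for some $x_0$. The first property forces $d>0$ on $(0,x_0)$, and the
second then makes $d$ decreasing near $0$. This contradicts $d(0+)=0$. Hence
$F_q<F_p$.

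The second formula in \eqref{orbit} now gives $X_q>X_p$, and so
\[
Q_q=F_q(X_q)<F_p(X_q)<F_p(X_p)=Q_p.\qedhere
\]
\end{proof}

We turn to the linearized equation. Since $XQ=r^{2+\alpha}v^{p-1}$, separating
variables in \eqref{lin} leads to the operators
\[
L_kf=\ddot f+m\dot f+(pXQ-\lambda_k)f,\qquad \lambda_k=k(k+m),\quad k=0,1,2,\dots
\]
A \emph{$k$-mode} is a non zero $a\in C^2[0,1]$ with $L_ka=0$ on $(0,1)$ and
$a(1)=0$. Its zeros in $(0,1]$ are simple. If $\phi\ne0$ solves \eqref{lin}, then
$a(r)=\int_{S^{N-1}}\phi(r\theta)Y(\theta)\,d\theta$ is non zero for some
spherical harmonic $Y$, and it is a $k$-mode with $k=\deg Y$. So $v$ is non
degenerate if it has no modes.

Call $f$ \emph{tame} on an open interval if $f$ is $C^2$ there and $f,\dot f$ are
bounded. The Wronskian $W[a,b]=r^m(\dot ab-a\dot b)$ of two tame functions
satisfies
\begin{equation}\label{wr}
\dot W=r^m(bL_ka-aL_kb),
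\end{equation}
and $W(0+)=0$ if the interval starts at $0$. We use Sturm's comparison principle
in the following form.

\begin{lem}\label{sturm}
Let $a,b$ be positive and tame on $(r_0,r_1)\subset(0,1)$. Suppose $a$ tends to
zero at $r_1$, and also at $r_0$ if $r_0>0$. Then $L_ka\ge0>L_kb$ cannot hold
throughout $(r_0,r_1)$.
\end{lem}

\begin{proof}
Otherwise $W[a,b]$ is strictly increasing. As $r\to r_1$ we have $a\dot b\to0$,
and $\dot a\le0$ along a sequence, so $W(r_1-)\le0$. Likewise $W(r_0+)\ge0$ if
$r_0>0$, while $W(0+)=0$ if $r_0=0$. This is a contradiction.
\end{proof}

Two tame functions on $(0,1)$ will serve for comparison:
\[
z=\dot v+\frac{2+\alpha}{p-1}\,v=\Big(\frac{2+\alpha}{p-1}-X\Big)v,\qquad
w=r^{-m-\gamma}M=-r^{-\alpha/2}v'>0.
\]
The first is the derivative at $t=1$ of the family of solutions
$t^{(2+\alpha)/(p-1)}v(tr)$, so $L_0z=0$. The second satisfies
$\dot w=(Q-m-\gamma)w$. With $\lambda_*=\gamma(\gamma+m)$, this and \eqref{LV} give
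$L_kw=(\lambda_*-\lambda_k)w$, and hence for any $g\in C^2$
\begin{equation}\label{key}
L_k(wg)=w\big(\ddot g+(2Q-n)\dot g+(\lambda_*-\lambda_k)g\big).
\end{equation}
The point of \eqref{key} is that the exponent enters the bracket only through $Q$.

\begin{prop}\label{modes}
Let $a$ be a $k$-mode. Then $1\le k<\gamma$ and, after a change of sign if
necessary, $a>0$ and $(a/w)\dot{\ }<0$ on $(0,1)$.
\end{prop}

\begin{proof}
If $k=0$, then $W[a,z]$ is constant. This is impossible, since it vanishes at $0$
and equals $a'(1)v'(1)\ne0$ at $1$. So $k\ge1$.

Where $z\ne0$ we have $L_k|z|=-\lambda_k|z|<0$. By Lemma \ref{sturm}, applied to
$|a|$ and $|z|$, every component of $\{r\in(0,1):a(r)\ne0\}$ contains a zero of
$z$. By Lemma \ref{mono}, $z$ has only one zero. So there is only one component,
and we may assume $a>0$ on $(0,1)$.

Finally, $W[a,w]=r^mw^2(a/w)\dot{\ }$ vanishes at $0$, equals $a'(1)w(1)<0$ at $1$,
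and satisfies $\dot W=(\lambda_k-\lambda_*)r^maw$ by \eqref{wr}. Therefore
$\lambda_k<\lambda_*$, that is $k<\gamma$, and $W<0$ on $(0,1)$.
\end{proof}

\begin{prop}\label{inp}
Let $1<p<q<p_\alpha(N)$, and let $a>0$ be a $k$-mode for the exponent $q$. Then
$b=a\,v_p'/v_q'$ is positive and tame on $(0,1)$, and $L_{k,p}\,b<0$. In
particular there is no $k$-mode for the exponent $p$.
\end{prop}

\begin{proof}
The ratio $v_p'/v_q'=M_p/M_q$ has finite positive limits at $0$ and $1$, and
$(\log(M_p/M_q))\dot{\ }=Q_p-Q_q$ is bounded. So $b$ is positive and tame. Write
$a=w_qg$, so that $b=w_pg$. Using \eqref{key} for both exponents, together with
$L_{k,q}\,a=0$, we find
\[
L_{k,p}\,b=2w_p\,(Q_p-Q_q)\,\dot g .
\]
This is negative by Lemma \ref{order} and Proposition \ref{modes}. A $k$-mode for
$p$ could be taken positive, and would then contradict Lemma \ref{sturm}.
\end{proof}

\begin{cor}\label{count}
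For fixed $\alpha>0$, the radial solution is degenerate for at most
$\lceil\alpha/2\rceil$ exponents $p\in(1,p_\alpha(N))$.
\end{cor}

\begin{proof}
There are $\lceil\alpha/2\rceil$ integers $k$ with $1\le k<1+\alpha/2$, and each of
them admits a $k$-mode for at most one exponent.
\end{proof}

Corollary \ref{count} and Theorem $1'$ prove Theorem \ref{main}.

\begin{remark}
The bound in Corollary \ref{count} is attained: Amadori
\cite[Theorem 2.1]{Amadori} found at least $\lceil\alpha/2\rceil$ bifurcation
points on the curve $p\mapsto v_p$, and $v_p$ is degenerate at each of them. We
make no claim about solvability on perturbed balls at a degenerate exponent.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
For $p>\frac{N+2}{N-2}$ let $\alpha(p)=(N-2)p-N-2$. Then $\alpha(p)>0$ and
$p<p_{\alpha(p)}(N)$. If $U$ is a positive classical solution of \eqref{henon} with
$\alpha=\alpha(p)$ and $0\in\Omega$, then $|x|^{2-N}U(x/|x|^2)$ is a positive fast
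decay solution of \eqref{ext}, smooth in $\Omega^*$ by interior regularity. By
Theorem $1'$, it suffices to show that in each bounded interval only finitely many
$p$ give a pair $(p,\alpha(p))$ with a mode. Such exponents can then be included
in an increasing sequence tending to infinity.

A $k$-mode requires $k<1+\alpha(p)/2$, so only finitely many degrees occur for
bounded $p$. Each degree occurs at most once. Indeed, suppose $p<q$ and both
$(p,\alpha(p))$ and $(q,\alpha(q))$ have a $k$-mode. Consider the operator $L_k$ of
the intermediate pair $(p,\alpha(q))$. Proposition \ref{inp} provides a positive
tame $b$ with $L_kb<0$. Proposition \ref{inalpha} below provides a positive tame
$\tilde a$ with $\tilde a(1-)=0$ and $L_k\tilde a>0$. This contradicts Lemma
\ref{sturm}.
\end{proof}

\section{Appendix}

Here the exponent is fixed and the weight varies. Let $0<\alpha<\beta$ and
$1<p<p_\alpha(N)$. A tilde marks the objects attached to $(p,\beta)$; those without
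a tilde belong to $(p,\alpha)$.

\begin{prop}\label{inalpha}
If $(p,\alpha)$ has a $k$-mode, then there is a positive tame function $\tilde a$
on $(0,1)$ with $\tilde a(1-)=0$ and $\tilde L_k\tilde a>0$.
\end{prop}

\begin{proof}
First, $\tilde F>F$. This holds near $0$, since $N+\beta>N+\alpha$. At a first
point of equality, \eqref{orbit} would give $(\log(\tilde F/F))'>0$, which is
impossible.

Let $a>0$ be the mode and put $y=-\dot a/a$, so that
\begin{equation}\label{ric}
\dot y=y^2-my+pXQ-\lambda_k .
\end{equation}
We claim that $J:=p\dot X-\dot y$ is positive. By \eqref{LV} and \eqref{ric},
\[
J=p(X^2-mX)-y^2+my+\lambda_k,\qquad \dot J=(2y-m)J+2p\dot X(X-y).
\]
Thus $I=r^ma^2J$ satisfies
\[
I(0+)=0,\qquad I(1-)=(p-1)a'(1)^2>0,\qquad \dot I=2pr^ma^2\dot X\,(X-y),
\]
where we used that $aX\to-a'(1)$ as $r\to1$. If $I\le0$ somewhere in $(0,1)$, then
$I$ has an interior minimum with $I\le0$. At that point $X=y$, and $\ddot I\ge0$
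gives $\dot X\ge\dot y$. But then $J\ge(p-1)\dot X>0$ there, a contradiction. The
claim follows.

Write $y=\eta(X)$. The claim says that $\eta'<p$, and \eqref{ric} becomes
\[
x(x+F-m)\,\eta'=\eta^2-m\eta+pxF-\lambda_k .
\]
Define $\tilde a(r)=\exp\big(-\int_{1/2}^r\eta(\tilde X(t))\,\frac{dt}t\big)$. With
everything evaluated at $x=\tilde X(r)$,
\[
\frac{\tilde L_k\tilde a}{\tilde a}
=-x(x+\tilde F-m)\eta'+\eta^2-m\eta+px\tilde F-\lambda_k
=x(\tilde F-F)(p-\eta')>0 .
\]

It remains to examine the endpoints. Near $r=0$ we have
$(r^m\dot a)\dot{\ }=r^m(\lambda_k-pXQ)a>0$, so $y<0$. Proposition \ref{modes} also
gives $y>-\dot w/w=m+\gamma-Q$. Hence $\eta(x)$ is negative and bounded for small
$x$, and $\tilde a$ is tame near $0$.

At $r=1$ the $C^2$ functions $a$ and $v$ have simple zeros, so
$X-y=(\log(a/v))\dot{\ }$ is bounded nearby. Hence $x-\eta(x)$ is bounded for large
$x$, and so is $(\log(\tilde a/\tilde v))\dot{\ }=\tilde X-\eta(\tilde X)$ near
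$r=1$. Thus $\tilde a/\tilde v$ is tame near $1$. It follows that $\tilde a$ is
tame and $\tilde a(1-)=0$.
\end{proof}

\end{document}
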